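\documentclass[aps,12pt,eqsecnum,tightenlines,nofootinbib,amsmath,amssymb]{revtex4}

\begin{document}

\title{Three dimensional algebraically special Einstein--Maxwell solutions;
complete classification and Cotton tensor characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All $(2+1)$--dimensional Einstein--Maxwell solutions with cosmological
constant $\Lambda$ and algebraically special Cotton tensor are determined,
locally on an open dense set. No symmetry, alignment, or geodesic
condition is assumed. Every multiple Cotton--aligned null direction turns
out to be geodesic. For $\Lambda\neq0$ a solution is algebraically special
if and only if it is of the Kundt class or conformally flat, so that the
types II and D do not occur.

For $\Lambda=0$ there is exactly one further family. Its Maxwell field is
non--aligned, it is governed by a single ordinary differential equation
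containing arbitrary functions of a null coordinate, and its generic member
is of type II and has no Killing vector. It includes the only type D
solution of the theory. As an application, the Cotton eigenvalues of the
stationary cyclic symmetric solutions are given by closed formulas, in
which a conserved component of the Brown--York momentum appears.
\end{abstract}


\maketitle \tableofcontents

\section{Introduction}

Many exact solutions of $2+1$ gravity coupled to a Maxwell field have been
found since the BTZ black hole~\cite{BTZ}; see the
monograph~\cite{GarciaBook}. Their conformal curvature is described by the
Cotton tensor, whose algebraic types I, II, D, III, N, O parallel the
Petrov types~\cite{Barrow86,Heinicke04}. Garc\'{\i}a--D\'{\i}az~\cite{Garcia13}
computed, family by family, the Brown--York quantities and the
eigenvalues of the field, energy--momentum and Cotton tensors of the
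stationary cyclic symmetric solutions with $\Lambda<0$. In that list the
Cotton tensor is generically of type I, or else nilpotent.

Later, Podolsk\'y and Papaj\v{c}\'{\i}k~\cite{PP22} integrated the field
equations in the Kundt class and in the aligned expanding class, and
reduced the non--aligned case to a system of differential constraints.
They also recast the classification in terms of Cotton--aligned null
directions~\cite{PP23}. This method has been applied to the charged BTZ
and self--dual solutions~\cite{MP23,MP24} and to null fluids~\cite{Saa26}.
These works determine the type of a given metric. The converse problem, to
find all Einstein--Maxwell fields of each special type, does not appear to
have been solved. The closest results concern other theories: the
Goldberg--Sachs theorem of Nurowski and Taghavi--Chabert~\cite{NT15} for
topologically massive gravity, and the theorem of Van den Bergh~\cite{VdB}
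in $3+1$ dimensions, by which a \emph{geodesic and shear--free} multiple
Weyl direction not aligned with the Maxwell field requires $\Lambda=0$.

Here the converse problem is solved in $2+1$ dimensions.

\medskip\noindent
\textbf{Theorem.} \emph{Let $(g,F)$ be a smooth Einstein--Maxwell solution
on an open set $U$ in which $F\neq0$ and the Cotton tensor is nowhere of
type I. Every point of an open dense subset of $U$ has a neighborhood in
which the solution is one of the following:}
\begin{enumerate}
\item[(a)] \emph{a Kundt solution, (\ref{KundtE}) or (\ref{KundtN}), of
type III, N or O;}
\item[(b)] \emph{a magnetic Friedmann solution (\ref{FRW}), of type O;}
\item[(c)] \emph{a solution with $\Lambda=0$ of the form}
\begin{equation}\label{main}
g=\frac{(dz-rP_{z}\,du)^2+2P\,du\,dr-(r^2+\epsilon)PP_{zz}\,du^2}
{(r^2+\epsilon)^2},\qquad \ast F=\frac{dr}{\sqrt{r^2+\epsilon}},
\end{equation}
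\emph{where $\epsilon\in\{0,\pm1\}$, $r^2+\epsilon>0$, and $P(u,z)>0$
satisfies}
\begin{equation}\label{ODE}
PP_{zz}-P_{z}^2=A(u)\,z+B(u)
\end{equation}
\emph{for some functions $A$, $B$. It is of type II or D if $A\neq0$, and
of type III or O if $A=0$.}
\end{enumerate}
\emph{Conversely, all of these are solutions of the stated types. Every
solution of type D is locally isometric to (\ref{typeD}).}

\medskip
Section~\ref{Cotton} expresses the Cotton tensor through the Maxwell field
and separates the cases. Section~\ref{Triad} contains the main step:
a non--aligned multiple direction is geodesic and forces $\Lambda=0$.
Sections~\ref{NonAligned}, \ref{Kundt} and~\ref{Flat} treat the
families (c), (a) and (b), which completes the proof.
Section~\ref{Stationary} returns to the solutions of~\cite{Garcia13}.

\section{Cotton tensor algebraic classification}\label{Cotton}

\subsection{Field, energy--momentum, and Cotton tensors}

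The signature is $(-++)$, vectors are identified with one--forms, and
subscripts $u,r,z,\psi$ denote partial derivatives. With
$4\pi T_{ab}=F_{ac}F_b{}^c-\frac14g_{ab}F_{cd}F^{cd}$ and
\[
v:=\sqrt2\,{\ast F},\qquad s:=\tfrac12\,v_av^a ,
\]
the field equations read
\begin{equation}\label{EM}
dv=0,\qquad \nabla_av^a=0,\qquad R_{ab}=2\Lambda g_{ab}+v_av_b .
\end{equation}
Thus $v=d\psi$ locally, and $H_{ab}:=\nabla_av_b$ is symmetric and
traceless. The field tensor has the eigenvalues $0,\pm\sqrt s$, and
$8\pi T=v\otimes v-sg$ has the eigenvalues $s,-s,-s$. The field is called
electric, magnetic or null according as $s>0$, $s<0$ or $s=0$. A null
vector $k$ is an eigenvector of $F$ precisely when $v(k)=0$; it is then
said to be \emph{aligned} with the Maxwell field.

The Cotton tensor
$C^{ab}=\varepsilon^{acd}\nabla_d(R^b{}_c-\frac14R\delta^b{}_c)$ is
symmetric and traceless. Since
$R_{ab}-\frac14Rg_{ab}=v_av_b+\frac12(\Lambda-s)g_{ab}$, one has
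\[
C^{ab}=\varepsilon^{acd}v_cH_d{}^b-\tfrac12\varepsilon^{abd}\nabla_ds .
\]
The last term is antisymmetric. Taking the symmetric part, and defining the
cross product by $g(X\times Y,Z)=\varepsilon(X,Y,Z)$, one obtains
\begin{equation}\label{CH}
C(X,Y)=-\tfrac12\left[H(v\times X,Y)+H(X,v\times Y)\right].
\end{equation}
In particular $C(v,v)=0$.

\subsection{Algebraic types}\label{types}

Let $(k,\ell,m)$ be a triad whose only non--zero products are
$g(k,\ell)=g(m,m)=1$. Reversing the orientation changes only the sign of
$C$, so one may take
\[
k\times\ell=m,\qquad m\times k=k,\qquad \ell\times m=\ell .
\]
Evaluating $C$ on the null vector $k+\zeta m-\frac12\zeta^2\ell$ gives the
quartic
\begin{equation}\label{quartic}
\Psi(\zeta)=C(k,k)+2\zeta\,C(k,m)+\tfrac32\zeta^2C(m,m)
-\zeta^3C(\ell,m)+\tfrac14\zeta^4C(\ell,\ell).
\end{equation}
Its roots, $\zeta=\infty$ included, are the Cotton--aligned null
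directions. The multiplicities $(1111)$, $(211)$, $(22)$, $(31)$, $(4)$
define the types I, II, D, III, N, and type O means $C=0$. Type I is
equivalent to $C$ having three distinct eigenvalues, and the types III, N,
O to $C$ being nilpotent~\cite{PP23}. Every type other than I is called
algebraically special.

A multiple root is always real here. Otherwise $\Psi$ would be proportional
to the square of a definite quadratic, that is,
$C=\lambda(3e\otimes e+g)$ with $\lambda\neq0$ and $e$ a unit timelike
vector. Then $C(v,v)=\lambda[2v(e)^2+|v_\perp|^2]\neq0$, where $v_\perp$ is
the part of $v$ orthogonal to $e$. This contradicts $C(v,v)=0$.

For any continuous function, the set where it is non--zero together with
the interior of its zero set is open and dense. Hence, on passing to an open
dense subset of $U$, one may assume locally that the type is constant, and
that each of the finitely many functions used below to distinguish cases
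vanishes either identically or nowhere. A root of constant multiplicity $j$
is a simple root of the $(j-1)$--th derivative of $\Psi$, and so is smooth.
There is therefore a smooth real null field $k$ with
\begin{equation}\label{multiple}
C(k,k)=C(k,m)=0 .
\end{equation}
If $C\neq0$, either $v(k)\neq0$ (Sections~\ref{Triad}
and~\ref{NonAligned}) or $v(k)=0$ (Section~\ref{Kundt}). If $C=0$, any $k$
satisfies (\ref{multiple}). For $s\geq0$ it can be chosen aligned
(Section~\ref{Kundt}), and the case $s<0$ is treated in
Section~\ref{Flat}.

\section{Triad equations for a non--aligned multiple direction}\label{Triad}

\subsection{Structure equations}

This subsection holds for any triad; see~\cite{Milson} for the
three--dimensional Newman--Penrose formalism. The connection one--forms
are defined by
\begin{equation}\label{conn}
\nabla k=\omega\otimes k-\beta\otimes m,\quad
\nabla\ell=-\omega\otimes\ell-\alpha\otimes m,\quad
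\nabla m=\alpha\otimes k+\beta\otimes\ell .
\end{equation}
The field $k$ is geodesic if $\beta(k)=0$, and its expansion is then
$-\beta(m)$. The commutators, which in turn determine the connection, are
\begin{align}\label{comm0}
[k,\ell]&=-\omega(\ell)k-\omega(k)\ell+[\beta(\ell)-\alpha(k)]m,\nonumber\\
[m,k]&=[\omega(m)-\alpha(k)]k-\beta(k)\ell-\beta(m)m,\\
[m,\ell]&=-\alpha(\ell)k-[\omega(m)+\beta(\ell)]\ell-\alpha(m)m.\nonumber
\end{align}
In three dimensions the Ricci tensor determines the curvature. The Einstein
equations in (\ref{EM}) are therefore equivalent to
\begin{equation}\label{Cartan}
d\omega+\beta\wedge\alpha={\cal R}(k,\ell),\quad
d\beta+\beta\wedge\omega={\cal R}(m,k),\quad
d\alpha-\alpha\wedge\omega={\cal R}(m,\ell),
\end{equation}
where $X\wedge Y=X\otimes Y-Y\otimes X$ and
\[
{\cal R}(X,Y):=(\Lambda-s)\,Y\wedge X+v(Y)\,v\wedge X+v(X)\,Y\wedge v .
\]
The derivatives along $k,\ell,m$ are denoted by $D,\Delta,\delta$.

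\subsection{Triad adapted to the Maxwell field}

Let $v(k)\neq0$. Scale $k$ so that $v(k)=1$, and put $\ell:=v-sk$ and
$m:=k\times\ell$. This is a triad for either sign of $s$, and
\[
v=\ell+sk,\qquad v\times k=-m,\qquad v\times\ell=sm,\qquad
v\times m=\ell-sk .
\]
With $H(m,m)=-2H(k,\ell)$, Eq.~(\ref{CH}) gives
\begin{gather*}
C(k,k)=H(k,m),\quad 2C(k,m)=sH(k,k)-3H(k,\ell),\quad
C(m,m)=sH(k,m)-H(\ell,m),\\
2C(\ell,m)=3sH(k,\ell)-H(\ell,\ell),\qquad C(\ell,\ell)=-sH(\ell,m).
\end{gather*}
Consequently (\ref{multiple}) holds if and only if there are functions
$x,p,q$ such that
\begin{equation}\label{Hform}
H=x\,(3v\otimes v-2sg)+p\,(k\otimes m+m\otimes k)+q\,k\otimes k .
\end{equation}
The quartic then becomes
\begin{equation}\label{quarticNA}
\Psi=-\tfrac14\zeta^2\,(6p-2q\zeta+sp\,\zeta^2).
\end{equation}
The type is II if $p\neq0$ and $q^2\neq6sp^2$, D if $p\neq0$ and
$q^2=6sp^2$, III if $p=0\neq q$, and O if $p=q=0$. Type N cannot occur.

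Put $\gamma:=\alpha+s\beta$. By (\ref{conn}),
$H=(ds+s\omega)\otimes k-\omega\otimes\ell-\gamma\otimes m$. Comparing with
(\ref{Hform}), and listing each one--form by its values on $(k,\ell,m)$,
one finds
\begin{equation}\label{values}
\omega=(-3x,-sx,0),\quad \gamma=(0,-p,2sx),\quad
ds=(4sx,\,4s^2x+q,\,p),\quad \beta=:(\kappa,\tau,\rho).
\end{equation}
The commutators are
\begin{align}\label{comm}
[k,\ell]&=sx\,k+3x\,\ell+(\tau+s\kappa)\,m,\nonumber\\
[m,k]&=s\kappa\,k-\kappa\,\ell-\rho\,m,\\
[m,\ell]&=(p+s\tau)\,k-\tau\,\ell+s(\rho-2x)\,m.\nonumber
\end{align}
After adding $s$ times the second of Eqs.~(\ref{Cartan}) to the third, they
read
\begin{gather*}
d\omega+\beta\wedge\gamma=(\Lambda+s)\,\ell\wedge k,\qquad
d\beta+\beta\wedge\omega=(\ell+\Lambda k)\wedge m,\\
d\gamma-\gamma\wedge\omega-(ds+2s\omega)\wedge\beta=(\Lambda+s)\,v\wedge m .
\end{gather*}
Evaluate each of these on the pairs $(k,\ell)$, $(m,k)$, $(m,\ell)$, in
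this order, using $d\theta(X,Y)=X\theta(Y)-Y\theta(X)-\theta([X,Y])$ with
(\ref{values}) and (\ref{comm}). The result is
\begin{subequations}\label{nine}
\begin{align}
&3\Delta x-sDx+2sx^2-\kappa p=\Lambda+s,\label{e1}\\
&\delta x=0,\label{e2}\\
&s\,\delta x+p(\rho-2x)=0,\label{e3}\\
&D\tau-\Delta\kappa=2sx\kappa+\rho(\tau+s\kappa),\label{e4}\\
&\delta\kappa-D\rho=s\kappa^2-\kappa\tau-\rho^2+3x\rho-1,\label{e5}\\
&\delta\tau-\Delta\rho=\kappa(p+s\tau)-\tau^2+s\rho^2-sx\rho-\Lambda,
\label{e6}\\
&Dp=6xp+q\kappa,\label{e7}\\
&2sDx+2sx^2+2\kappa p=\Lambda+s,\label{e8}\\
&\delta p+2s\Delta x+2s^2x^2+2\tau p-q(\rho-2x)=s(\Lambda+s).\label{e9}
\end{align}
\end{subequations}
With $Q:=\frac12\Lambda+s(\frac12-x^2)$, Eqs.~(\ref{e1}), (\ref{e8}) and
(\ref{e9}) are equivalent to
\begin{equation}\label{solved}
\Delta x=Q,\qquad sDx=Q-\kappa p,\qquad \delta p=q(\rho-2x)-2\tau p .
\end{equation}

\subsection{Vanishing of the cosmological constant}\label{key}

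Suppose $C\neq0$. If $s$ vanished on an open set, (\ref{values}) would give
$p=q=0$ there. One may therefore assume $s\neq0$.

\emph{Types II and D: $p\neq0$.} Eqs.~(\ref{e2}) and (\ref{e3}) give
$\rho=2x$. Apply the commutator $[m,\ell]$ to $x$. Since $\delta x=0$ and
$\delta s=p$, the left side is $\delta Q=p(\frac12-x^2)$. By
(\ref{solved}), the right side is
\[
(p+s\tau)\frac{Q-\kappa p}{s}-\tau Q
=\frac ps\left[Q-\kappa(p+s\tau)\right].
\]
Equating the two and dividing by $p/s$ yields
\begin{equation}\label{constraint}
\kappa\,(p+s\tau)=\tfrac12\Lambda ,
\end{equation}
and hence $Dx=\frac12-x^2+\kappa\tau$. Eqs.~(\ref{e5}), (\ref{e6}) and
(\ref{solved}) now reduce to
\[
\delta\kappa=\kappa(s\kappa+\tau),\qquad
\delta\tau=s+\tfrac12\Lambda-\tau^2,\qquad \delta p=-2\tau p ,
\]
so that $\delta(p+s\tau)=-\tau(p+s\tau)+s(s+\frac12\Lambda)$. Applying
$\delta$ to (\ref{constraint}) gives
\[
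0=s\kappa^2(p+s\tau)+\kappa s\,(s+\tfrac12\Lambda)=\kappa\,s\,(s+\Lambda).
\]
Because $\delta s=p\neq0$, the function $s(s+\Lambda)$ vanishes on no open
set. Therefore $\kappa=0$, and (\ref{constraint}) gives $\Lambda=0$.

\emph{Type III: $p=0$, $q\neq0$.} Eq.~(\ref{e7}) gives $\kappa=0$, and the
last of Eqs.~(\ref{solved}) gives $\rho=2x$. Then (\ref{e5}) reads
$Dx=\frac12-x^2$, and $sDx=Q$ forces $\Lambda=0$.

In both cases one arrives at
\begin{equation}\label{result}
\Lambda=0,\qquad\kappa=0,\qquad\rho=2x,\qquad dx=(\tfrac12-x^2)\,v .
\end{equation}
Given (\ref{result}), the system (\ref{nine}) is equivalent to
\begin{equation}\label{four}
D\tau=2x\tau,\qquad\delta\tau+\tau^2=s,\qquad Dp=6xp,\qquad
\delta p=-2\tau p .
\end{equation}

\section{Non--aligned solutions}\label{NonAligned}

\subsection{Integration of the field equations}

By (\ref{result}), $x$ is a function of $\psi$ alone. Write $x=w'/w$ with
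$w(\psi)>0$; then $w''=w/2$. Put $r:=\sqrt2\,w'$. Then $r'=w/\sqrt2$, so
$w^2-r^2$ is a constant $\epsilon$, which a rescaling of $w$ brings to
$0$ or $\pm1$.

Since $[m,k]=-2x\,m$, the fields $k$ and $m$ are tangent to the level
surfaces of a function $u$, and $k$ commutes with $w^{-2}m$. Hence there is
a function $z$ with $Dz=0$ and $\delta z=w^2$. In the coordinates
$(u,\psi,z)$,
\begin{equation}\label{frame}
k=\partial_\psi,\qquad m=w^2\partial_z,\qquad
\ell=f^{-1}(\partial_u-Y\partial_z)+s\,\partial_\psi ,
\end{equation}
for some functions $f$ and $Y$. One can take $f>0$ by changing the sign of
$u$. Applying $[k,\ell]$ and $[m,\ell]$ to $u$ and to $z$ gives
\begin{equation}\label{fY}
f_\psi=-3xf,\qquad\tau=w^2f_z/f,\qquad Y_\psi=-\tau fw^2,\qquad
Y_z=-2xsf .
\end{equation}
The first two of these and $\delta\tau+\tau^2=s$ yield, with
$P=P(u,z)>0$ and $S:=P_{zz}/P$,
\begin{equation}\label{scalars}
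f=\frac{P}{\sqrt2\,w^3},\qquad\tau=w^2\frac{P_z}{P},\qquad s=w^4S,\qquad
p=\delta s=w^6S_z .
\end{equation}
The last two of Eqs.~(\ref{fY}) become $Y_\psi=-r'P_z$ and $Y_z=-rP_{zz}$.
Thus $Y=-rP_z+Y_0(u)$, and a $u$--dependent shift of $z$ removes $Y_0$.

The first and third of Eqs.~(\ref{four}) now hold identically. The fourth
says that $P^2S_z=(PP_{zz}-P_z^2)_z$ is independent of $z$, which is
Eq.~(\ref{ODE}). The metric dual to (\ref{frame}) is
\[
g=2f\,du\,(d\psi-sf\,du)+w^{-4}(dz+Y\,du)^2 .
\]
With $d\psi=\sqrt2\,dr/w$ and $w^2=r^2+\epsilon$, this is (\ref{main}).

Conversely, let $P$ solve (\ref{ODE}). Define the triad by (\ref{frame}),
(\ref{scalars}) and $Y=-rP_z$, and put $q:=\Delta s-4s^2x$. Then (\ref{fY})
holds, $Ds=4sx$ and $\delta s=p$. The commutators are therefore
(\ref{comm}) with $\kappa=0$ and $\rho=2x$, and the connection is
(\ref{values}). It follows that $v=d\psi=\ell+sk$ has the traceless
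derivative (\ref{Hform}), which proves the Maxwell equations. Finally,
(\ref{result}) and (\ref{four}) hold, which proves the Einstein equations
with $\Lambda=0$.

\subsection{Field and Cotton tensors for the non--aligned solutions}

The field is electric where $P_{zz}>0$ and magnetic where $P_{zz}<0$. The
coefficients of (\ref{quarticNA}) are
\begin{equation}
p=\frac{A\,w^6}{P^2},\qquad
q=\frac{\sqrt2\,w^7}{P}\,(S_u+rP_zS_z),\qquad S_z=\frac{A}{P^2}.
\end{equation}
If $A\neq0$ the type is II or D. If $A=0$, then $P_{zz}=S(u)P$, and the
type is III for $S_u\neq0$ and O for constant $S$. For example,
$P=\cosh[a(u)z]$ and $P=\cos[a(u)z]$, with $aa_u\neq0$, are electric and
magnetic solutions of type III.

\subsection{The type D solution}

For $A\neq0$ the condition $q^2=6sp^2$ reads
\[
(S_u+rP_zS_z)^2=3(r^2+\epsilon)\,PP_{zz}\,S_z^2 .
\]
On an open set it must hold identically in $r$. Here $S_z\neq0$, so $P_z$
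vanishes on no open set. The coefficients of $r$, $r^2$ and $1$ give in turn
\[
S_u=0,\qquad P_z^2=3PP_{zz},\qquad\epsilon=0 .
\]
The second equation says that $P^{2/3}$ is linear in $z$. Hence
$P=P_0(u)|z-z_0(u)|^{3/2}$ and $S=\frac34(z-z_0)^{-2}$, and $S_u=0$ makes
$z_0$ constant. The metric contains $P$ only through $P\,du$, so a
reparametrization of $u$ removes $P_0$. One is left with $P=z^{3/2}$, which
does solve (\ref{ODE}), with $A=-3/2$ and $B=0$.

The map $(u,r)\to(-u,-r)$ preserves the metric, so one may take $r>0$. The
substitution $r=e^{\psi/\sqrt2}$, $z=T^2r^2$, $u=\sqrt2\,y+2T$ then gives
\begin{equation}\label{typeD}
g=T^2\left[-2\,dT^2+dy^2+2\,(dy-T\,d\psi)^2\right],\qquad v=d\psi .
\end{equation}
This solution is electric, with $s=3/(4T^4)$, and has no free parameter.
The sign of $v$ is reversed by the isometry $(y,\psi)\to(-y,-\psi)$. All
other members of (\ref{main}) with $A\neq0$ are of type II on an open dense
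set.

\subsection{Symmetries and the Robinson--Trautman limit}

Eq.~(\ref{ODE}) is equivalent to $PP_{zzzz}=P_{zz}^2$. Thus $P$ and its
first three $z$--derivatives at $z=0$ are arbitrary functions of $u$. One of
these four functions can be absorbed by reparametrizing $u$.

In type II the metric determines the adapted triad up to signs, so $x^2$,
$s$ and $\tau^2$ are scalar invariants. For $\epsilon\neq0$ they are
equivalent to $r^2$, $S$ and $(P_z/P)^2$. For generic data these three
functions are independent, and then there is no Killing vector.

The members with $\epsilon=0$ are Killing reductions~\cite{Geroch} of known
four--dimensional vacuum metrics. Indeed, with $R=P/r$,
\[
\frac{dy^2}{r^2}+r^2g=\frac{R^2}{P^2}(dy^2+dz^2)-2\,du\,dR
-\Big(PP_{zz}-P_z^2-2R\frac{P_u}{P}\Big)du^2 .
\]
This is the Robinson--Trautman metric with zero mass
parameter~\cite{RT,Kramer03}, and its vacuum equation is (\ref{ODE}). The
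choice $P=z^{3/2}$ is the classical example of Petrov type III. I have not
found the general solutions with $\epsilon=\pm1$ in the literature.

\section{Kundt solutions}\label{Kundt}

Now let $v(k)=0$, so that $v$ is spacelike or null. It will be shown that
(\ref{multiple}) holds precisely when $k$ is geodesic and
expansion--free, which defines the Kundt class. The Raychaudhuri equation
gives $v(k)^2=R_{ab}k^ak^b=0$ for any such congruence, so this section covers
all Kundt solutions. Their metrics are known~\cite{PP22,PSM}. To make the
list self--contained, they are rederived in Appendix~\ref{app}, in
coordinates that display the Cotton type.

\subsection{Electric Kundt solutions}

Choose the triad with $v=\mu m$, $\mu>0$. Then
$H=d\mu\otimes m+\mu(\alpha\otimes k+\beta\otimes\ell)$, and (\ref{CH})
gives
\begin{gather}
C(k,k)=-\mu^2\beta(k),\qquad C(k,m)=-\tfrac12\mu^2\beta(m),\qquad C(m,m)=0,
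\nonumber\\
C(\ell,m)=\tfrac12\mu\,\Delta\mu,\qquad C(\ell,\ell)=\mu^2\alpha(\ell).
\label{CottonE}
\end{gather}
Hence (\ref{multiple}) means $\beta(k)=\beta(m)=0$, and the root is then at
least triple. The general solution is
\begin{gather}
g=\frac{d\psi^2}{\mu^2}+\frac{2\,du\,dr+{\cal H}\,du^2}{\mu},\qquad
v=d\psi,\qquad {\cal H}=-c_0r^2+h_1r+h_0,\nonumber\\
\mu=c_+e^{\sqrt2\psi}+c_0+c_-e^{-\sqrt2\psi},\qquad
4c_+c_--c_0^2=2\Lambda .\label{KundtE}
\end{gather}
Here $c_\pm$ and $c_0$ are functions of $u$, while $h_1(u,\psi)$ and
$h_0(u,\psi)$ follow by quadratures from
\[
\mu\,\partial_\psi h_1=-\mu_{u\psi},\qquad
\mu\,\partial_\psi^2h_0=2(\ln\mu)_{uu}+h_1(\ln\mu)_u .
\]
One has $C(\ell,m)=\frac12\mu^2\mu_u$ and
$C(\ell,\ell)=\frac12\mu^4{\cal H}_\psi$. The type is III if
$\mu_u\neq0$, N if $\mu_u=0\neq{\cal H}_\psi$, and O if both vanish.

\subsection{Null Kundt solutions}

Take $k=v=du$, so that $H=\omega\otimes k-\beta\otimes m$. As $H$ is
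symmetric and traceless,
\[
\omega(k)=\beta(k)=\beta(m)=0,\qquad\omega(m)=-\tau,\qquad\tau:=\beta(\ell).
\]
A null field is therefore always of the Kundt class. Eq.~(\ref{CH}) and
the second of Eqs.~(\ref{Cartan}) give
\begin{equation}\label{nulltau}
C=\tau\,k\otimes k,\qquad D\tau=0,\qquad\delta\tau+\tau^2=-\Lambda .
\end{equation}
The general solution is
\begin{gather}
g=dz^2+E^2(2\,du\,dr+{\cal H}\,du^2),\qquad v=du,\qquad
E_{zz}=-\Lambda E,\nonumber\\
{\cal H}=(\Lambda E^2+E_z^2)\,r^2+\Big[\frac{2E_u}{E}+c(u)\Big]r+h_0,\qquad
\partial_z(E^2\partial_zh_0)=-2,\label{KundtN}
\end{gather}
where $E>0$ and $h_0$ depend on $(u,z)$, and $\tau=E_z/E$. The type is N
where $\tau\neq0$. By (\ref{nulltau}), type O on an open set requires
$\Lambda=0$.

\section{Conformally flat magnetic solutions}\label{Flat}

Let $C=0$ and $s=-\mu^2/2<0$. Every null field is non--aligned and satisfies
(\ref{Hform}) with $p=q=0$. Eqs.~(\ref{values}), (\ref{e2}) and
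(\ref{solved}) show that $\mu$ and $x$ depend only on $\psi$, with
\[
\mu'=2x\mu,\qquad x'=\tfrac12-x^2-\Lambda/\mu^2 .
\]
It follows that $2\mu\mu''-\mu'^2=2\mu^2-4\Lambda$, whence $\mu'''=2\mu'$.

On the level surfaces of $\psi$ one has $H=-2sx\,g$. Their metric $h$,
transported along the normals, therefore obeys $\partial_\psi h=-2xh$, so
that $\sigma:=\mu h$ is independent of $\psi$. The result is
\begin{equation}\label{FRW}
g=-\frac{d\psi^2}{\mu^2}+\frac{\sigma}{\mu},\quad v=d\psi,\quad
\mu=c_+e^{\sqrt2\psi}+c_0+c_-e^{-\sqrt2\psi},\quad c_0^2-4c_+c_-=2\Lambda ,
\end{equation}
with constants $c_\pm,c_0$. By the Gauss equation, $h$ has curvature
$\Lambda+\frac12\mu^2-\frac14\mu'^2=c_0\mu$, so $\sigma$ has constant
curvature $c_0$.

Conversely, $\psi$ is harmonic for (\ref{FRW}), and the Gauss equation and
the equation for $\mu$ are the two Friedmann equations. These are the
familiar conformally flat stiff fluid cosmologies~\cite{GarciaBook}. The
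proof of the Theorem is complete.

\section{Stationary cyclic symmetric solutions}\label{Stationary}

The solutions studied in~\cite{Garcia13} have the form
\[
g=-N^2dt^2+L^{-2}dr^2+K^2(d\phi+Wdt)^2,\qquad
v=a\,dt+b\,d\phi+c(r)\,dr ,
\]
with constants $a,b$. Since $R_{rt}=R_{r\phi}=0$, either $c=0$ or $a=b=0$.
Let $e=L\partial_r$, and let $\chi=\nabla e$ be the shape operator of the
surfaces $r={\rm const}$.

\subsection{Cotton tensor for the fields with $c=0$}

Here $H=-(e\otimes\chi v+\chi v\otimes e)$. With $\tilde v:=e\times v$,
Eq.~(\ref{CH}) becomes
\[
C=\tfrac12(\tilde v\otimes\chi v+\chi v\otimes\tilde v)
+\lambda_1\,e\otimes e,\qquad\lambda_1=-g(\chi v,\tilde v).
\]
One has $\tilde v=\pm\xi/(NK)$, where $\xi=b\,\partial_t-a\,\partial_\phi$
is the Killing vector with $v(\xi)=0$. The Ricci components along the
orbits are $R^A{}_B=-(NK)^{-1}L\,\partial_r(NK\chi^A{}_B)$, and
$v_AR^A{}_B\xi^B=0$ by (\ref{EM}). Therefore
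\[
{\cal J}:=(NK)^2\lambda_1=\mp NK\,v_A\chi^A{}_B\,\xi^B
\]
is constant. Up to a numerical factor it is the Brown--York boundary
momentum~\cite{BY} contracted with $v$ and $\xi$. For $b=0$ it equals
$\pm a^2J/2$, where $J=LK^3W_r/N$ is the angular momentum
of~\cite{Garcia13}.

The other two eigenvalues are
$\frac12\big(-\lambda_1\pm\sqrt{\tilde v^2(\chi v)^2}\big)$. In a Lorentzian
plane $\tilde v^2(\chi v)^2=g(\chi v,\tilde v)^2-g(\chi v,v)^2$, and here
$g(\chi v,v)=-Ls_r$. Thus
\begin{equation}\label{eig}
\lambda_1=\frac{\cal J}{N^2K^2},\qquad
\lambda_{2,3}=-\frac{\lambda_1}{2}\pm\frac12\sqrt{\lambda_1^2-L^2s_r^2}\,.
\end{equation}

For the static solutions, and for those generated from them by linear
transformations of $(t,\phi)$, $v$ is an eigenvector of $\chi$. Then
${\cal J}=0$ and the spectrum is $\{0,\pm\frac i2Ls_r\}$. For $s_r\neq0$
this is the type $\{S,Z,\bar Z\}$ of~\cite{Garcia13}: one spacelike and two
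complex conjugate eigenvectors.

If ${\cal J}\neq0$, the Cotton tensor is not nilpotent. For $\Lambda\neq0$
the Theorem then shows that it is of type I outside a nowhere dense set of
radii. Its eigenvalues are all real exactly where $|Ls_r|\leq|\lambda_1|$.

\subsection{Cotton tensor for the hybrid fields}

For $a=b=0$, take $m=\pm e$ in (\ref{CottonE}). The only non--zero
components are, up to a common sign, $C(k,k)=-2s\,\chi(k,k)$ and
$C(\ell,\ell)=2s\,\chi(\ell,\ell)$. The spectrum is therefore
\begin{equation}\label{eighyb}
\{0,\ \pm i\,s\,(\chi_1-\chi_2)\},
\end{equation}
where $\chi_1,\chi_2$ are the eigenvalues of $\chi$. For the Peld\'an and
Cataldo solutions, (\ref{eig}) and (\ref{eighyb}) reproduce the eigenvalues
printed in~\cite{Garcia13} up to a common factor $2$, which does not affect
the types.

\section{Concluding remarks}

The algebraically special Cotton types that a $(2+1)$--dimensional
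Einstein--Maxwell solution can have on an open set are exactly the
following:
\begin{center}
\begin{tabular}{l|ccc}
 & electric & magnetic & null\\ \hline
$\Lambda\neq0$ & III, N, O & O & N\\
$\Lambda=0$ & \quad II, D, III, N, O\quad & \quad II, III, O\quad
& \quad N, O
\end{tabular}
\end{center}
Wherever $C\neq0$ and the type is locally constant, every multiple
Cotton--aligned null direction is geodesic. For $\Lambda\neq0$ it is also
expansion--free and aligned with the Maxwell field. This is a
Goldberg--Sachs theorem for $2+1$ Einstein--Maxwell theory. In contrast with
the $3+1$ result~\cite{VdB}, the geodesic property is a conclusion and not a
hypothesis.

In particular, a solution with $\Lambda\neq0$ that is Kundt or conformally
flat on no open set is of type I on an open dense set. The pattern found
case by case in~\cite{Garcia13} thus holds without any symmetry. Since
(\ref{EM}) are also the equations of a massless scalar field $\psi$, the
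same classification applies to that source.

The classification is local. It does not exclude special types on nowhere
dense sets, such as horizons, and it does not integrate the type I
equations.

\appendix
\section{Integration of the Kundt equations}\label{app}

\subsection{Electric case}

Since $\beta(k)=\beta(m)=0$, the commutator $[m,k]$ is parallel to $k$, so
$k\propto du$ as a one--form. The symmetry of $H$ gives $D\mu=0$. Choose $r$
with $\delta r=0$ and $Dr\neq0$. In the coordinates $(u,r,\psi)$,
\[
g=\mu^{-2}d\psi^2+2f\,du\,dr+g_{uu}\,du^2,\qquad\mu=\mu(u,\psi).
\]
The Maxwell equation is $(f\mu)_\psi=0$, so a redefinition of $r$ gives
$f=1/\mu$. Write $g_{uu}={\cal H}/\mu$. For the triad $k=\partial_r$,
$\ell=\mu(\partial_u-\frac12{\cal H}\partial_r)$, $m=\mu\partial_\psi$,
Eqs.~(\ref{comm0}) give
\begin{gather*}
\omega=\tfrac12{\cal H}_r\,du-\frac{\mu_\psi}{2\mu}\,d\psi,\qquad
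\beta=-\frac{\mu_\psi}{2\mu}\,du,\\
\alpha=-\tfrac12\mu_\psi(dr+\tfrac12{\cal H}\,du)
+\tfrac12\mu{\cal H}_\psi\,du+\frac{\mu_u}{\mu}\,d\psi .
\end{gather*}
The right sides of (\ref{Cartan}) are $(\Lambda-s)\ell\wedge k$,
$(\Lambda+s)k\wedge m$ and $(\Lambda+s)\ell\wedge m$. The independent
equations are
\begin{gather*}
2\mu\mu_{\psi\psi}-\mu_\psi^2=2\mu^2+4\Lambda,\qquad
\mu{\cal H}_{rr}=\tfrac12\mu_\psi^2+2\Lambda-\mu^2,\\
\mu{\cal H}_{r\psi}=-\mu_{u\psi},\qquad
\mu{\cal H}_{\psi\psi}=2(\ln\mu)_{uu}+(\ln\mu)_u{\cal H}_r .
\end{gather*}
The first implies $\mu_{\psi\psi\psi}=2\mu_\psi$, and has the general
solution $\mu$ of (\ref{KundtE}). The second then reads
${\cal H}_{rr}=-2c_0$. The third is the equation for $h_1$, and the
$r$--independent part of the fourth is the equation for $h_0$.

The part of the fourth linear in $r$ is
$\mu^2\partial_\psi^2h_1=-2c_0\mu_u$. It holds automatically, because the
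third equation and the $u$--derivative of the first give
\[
\mu^2\partial_\psi^2h_1=\mu_\psi\mu_{u\psi}-\mu\mu_{u\psi\psi}
=\mu_u(\mu_{\psi\psi}-2\mu)=-2c_0\mu_u .
\]

\subsection{Null case}

Since $\beta(m)=0$, the one--form $m$ is closed on each surface
$u={\rm const}$. A null rotation about $k$ therefore makes $m=dz$. Choosing
$r$ with $\delta r=0$ and $Dr>0$, one has
$g=dz^2+2f\,du\,dr+g_{uu}du^2$ and $\tau=f_z/(2f)$. As $D\tau=0$, a
redefinition of $r$ gives $f=E(u,z)^2$. Write $g_{uu}=E^2{\cal H}$. For the
triad $k=E^{-2}\partial_r$, $\ell=\partial_u-\frac12{\cal H}\partial_r$,
$m=\partial_z$,
\begin{gather*}
\omega=\Big(\tfrac12{\cal H}_r-\frac{2E_u}{E}\Big)du-\frac{E_z}{E}\,dz,
\qquad\beta=\frac{E_z}{E}\,du,\\
\alpha=EE_z(dr+\tfrac12{\cal H}\,du)+\tfrac12E^2{\cal H}_z\,du .
\end{gather*}
The right sides of (\ref{Cartan}) are $\Lambda\,\ell\wedge k$,
$\Lambda\,k\wedge m$ and $(\Lambda\ell+k)\wedge m$. The independent
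equations are
\[
E_{zz}=-\Lambda E,\quad{\cal H}_{rr}=2(\Lambda E^2+E_z^2),\quad
{\cal H}_{rz}=2(\ln E)_{uz},\quad(E^2{\cal H}_z)_z=-2 .
\]
By the first of them, $\Lambda E^2+E_z^2$ and $E^2(\ln E)_{uz}$ are
independent of $z$. The general solution is therefore (\ref{KundtN}).

\end{document}
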